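\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{On the irrationality of $p$-adic Hurwitz zeta values\\ for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Kawashima and Po\"els, the $p$-adic Hurwitz zeta value $\zeta_p(k,1/p)$ is irrational when $k$ is small compared with $\log p$.
We extend this range to nearly $\sqrt{p}$ for almost all primes $p$.
More precisely, outside a set of primes of density zero, no value $\zeta_p(k,x)$ with $x\in\mathbb{Z}[1/p]\setminus\mathbb{Z}$ is algebraic of degree at most $D$, as long as $k^2D^3\leqslant p/(\log p)^5$.
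The same holds for $p$-adic Lerch zeta values.
\end{abstract}

\section{Introduction}

For a real number $x>0$, the Hurwitz zeta function is given by
\[
\zeta(k,x)=\sum_{n=0}^{\infty}\frac{1}{(n+x)^k},\quad \operatorname{Re}k>1.
\]
One expects $\zeta(k,x)$ to be transcendental whenever $k\geqslant2$ is an integer and $x$ is rational.
Already for $x=1$ and odd $k$, irrationality is a difficult question.
It was proved for $\zeta(3)$ by Ap\'ery \cite{Ape1979}, and a proof for $\zeta(5)$ was recently posted by Fauzan \cite{Fau2026+}.
Ball and Rivoal \cite{BR2001} showed that infinitely many odd zeta values are irrational; see \cite{FLSZ2026+} for the latest lower bound on their number.
For fixed $k$ and large $q$, Li \cite{Li2026+} proved that more than $\varphi(q)/(20\log q)$ of the numbers $\zeta(k,a/q)$ are irrational.

We are concerned with the $p$-adic counterparts of these numbers.
For an integer $k\geqslant2$ and $x\in\mathbb{Q}$ with $|x|_p>1$, they are given by the Volkenborn integral
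\begin{equation}\label{eq:Hurwitz}
\zeta_p(k,x):=\frac{1}{k-1}\int_{\mathbb{Z}_p}\frac{\mathrm{d}t}{(x+t)^{k-1}}
=\frac{1}{k-1}\sum_{m=0}^{\infty}\binom{1-k}{m}\frac{B_m}{x^{k-1+m}}\in\mathbb{Q}_p,
\end{equation}
where the $B_m$ are the Bernoulli numbers.
Up to a rational factor, this is the $k$-th derivative of Diamond's log gamma function \cite{Dia1977}.
It differs from the normalization of \cite[\S 11.2]{Coh2007} by a power of the Teichm\"uller character.

Following Calegari's results \cite{Cal2005} for $p=2,3$, Beukers \cite{Beu2008} proved in 2008 that $\zeta_p(2,x)$ and $\zeta_p(3,x)$ are irrational if the denominator of $x$ is a power of $p$ larger than $2$.
In 2019, Bel \cite{Bel2019} treated $\zeta_p(4,1/p)$ for $p\geqslant19$.
Recently, Kawashima and Po\"els \cite{KP2024+,KP2026+} reached arbitrary weights, and proved linear independence as well.
Their criteria require the denominator of $x$ to be at least exponentially large in $k$.
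Thus, for $x=1/p$, they apply only to weights $k=O(\log p)$.

In this paper, we fix the weight and bound the total number of exceptional points $x$, over all primes at once.
The argument also excludes algebraic values of bounded degree, and it applies to the $p$-adic analogue of the Lerch series $\sum_{n\geqslant0}\alpha^n(n+x)^{-k}$.
For a non-zero rational number $\alpha$, let $s$ be the denominator of $1/(1-\alpha)$, with the convention $s=1$ if $\alpha=1$.
For $p\nmid s$ and $|x|_p>1$, put
\begin{equation}\label{eq:Lerch}
\zeta_p(k,x;\alpha):=\frac{1}{(k-1)!}\sum_{m=0}^{\infty}\frac{b_m}{x^{m+1}},
\quad\text{where}\quad
\sum_{m=0}^{\infty}b_m\frac{u^m}{m!}=\frac{u^{k-1}}{1-\alpha e^{-u}}.
\end{equation}
We will see in \S\ref{sec:Prelim} that this series converges in $\mathbb{Q}_p$, that $\zeta_p(k,x;1)=\zeta_p(k,x)$, and that the field generated by $\zeta_p(k,x;\alpha)$ depends only on $x$ modulo $\mathbb{Z}$.
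We prove the following theorem.

\begin{theorem}\label{main_thm}
Let $\alpha\in\mathbb{Q}^{\times}$, let $k\geqslant2$ and $D\geqslant1$ be integers, and let $0<\theta\leqslant1$.
Consider the reduced fractions $x=a/q\in(0,1)$ for which there is a prime $p\nmid s$ such that $|x|_p\geqslant q^{\theta}$ and $\zeta_p(k,x;\alpha)$ is algebraic of degree at most $D$.
The number of these fractions is at most
\[
C\cdot\frac{kD^3}{\theta^2}\left(\log\frac{kD}{\theta}\right)^2,
\]
where the constant $C$ depends only on $\alpha$.
\end{theorem}

For example, there are only $O(k(\log k)^2)$ primes $p$ for which some $\zeta_p(k,x)$ with $x\in\mathbb{Z}[1/p]\setminus\mathbb{Z}$ is rational.
The results quoted above leave open a number of primes which is at least exponential in $k$.
Summing over the weights, we obtain the statement announced in the abstract.

\begin{corollary}\label{main_cor}
Fix $\alpha\in\mathbb{Q}^{\times}$.
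All but $O(Y/(\log Y)^2)$ of the primes $p\leqslant Y$ have the following property.
For every $x\in\mathbb{Z}[1/p]\setminus\mathbb{Z}$ and all integers $k\geqslant2$, $D\geqslant1$ with
\[
k^2D^3\leqslant\frac{p}{(\log p)^5},
\]
the number $\zeta_p(k,x;\alpha)$ is not algebraic of degree at most $D$.
\end{corollary}

In particular, for any $\varepsilon>0$ and almost all $p$, the numbers $\zeta_p(k,1/p)$ with $k\leqslant p^{1/2-\varepsilon}$ are all irrational, and $\zeta_p(2,1/p)$ is not algebraic of degree less than $p^{1/3-\varepsilon}$.

Exceptional points do exist, since $\zeta_2(k,1/2)=0$ for even $k$.
Theorem \ref{main_thm} counts them without locating them, and it gives no information on the Kubota--Leopoldt values $\zeta_p(k)$.
A preprint of Davidson \cite{Dav2026+} announces algebraic independence results for $p$-adic zeta and $L$-values.
We have not seen its proof and do not use it.
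Such results could supersede the cases $\alpha=\pm1$ of our theorem, which are the ones attached to Dirichlet $L$-functions.

Instead of explicit Pad\'e approximants, we use an auxiliary function as in the Schneider--Lang method \cite[Ch.~III]{Lan1966}.
The point is that \eqref{eq:Lerch} is one Laurent series for all primes.
A single auxiliary function therefore acquires zeros from every exceptional point, although the corresponding values lie in different completions of $\mathbb{Q}$.
Working with these Laurent series and their difference equations is the approach of \cite{Beu2008} and \cite{KP2024+}.
Our denominator estimate imitates the classical one for powers of a $G$-function \cite{And1989}.
The zeros are counted by a difference analogue of Shidlovskii's determinant \cite[Ch.~3]{Shi1989}; difference equations are also used for non-vanishing in \cite{FLSZ2026+,KP2024+,Li2026+}.

The paper is organized as follows.
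In \S\ref{sec:Prelim}, we collect some elementary tools and the basic properties of the series \eqref{eq:Lerch}.
In \S\ref{sec:Polynomial}, we estimate polynomial parts involving its powers.
In \S\ref{sec:Auxiliary}, we construct the auxiliary function and attach algebraic numbers $S_l$ to each exceptional point.
Their denominators, $p$-adic norms and Archimedean sizes are bounded in \S\ref{sec:Arithmetic}, \S\ref{sec:p-adic} and \S\ref{sec:Archimedean}, respectively.
In \S\ref{sec:Nonvanishing}, we show that a Casorati determinant is non-zero.
Theorem \ref{main_thm} and Corollary \ref{main_cor} are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:Prelim}

Throughout, $\alpha$ and $k$ are fixed.
The constants $c_0,c_1,c_2$, and the constants implied by $O(\cdot)$ in numerical estimates, depend only on $\alpha$.
We write $d_n:=\operatorname{lcm}\{1,2,\ldots,n\}$, so that $d_n\leqslant4^n$.
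The letters $p$ and $\ell$ denote primes.

\subsection{Elementary tools}

We will use Liouville's inequality and Siegel's lemma in their simplest forms.

\begin{lemma}\label{lem:Liouville}
Let $\gamma\in\mathbb{Q}_p$ be an algebraic integer of degree at most $D$, all of whose complex conjugates have absolute value at most $H$, where $H\geqslant1$.
If $|\gamma|_p\cdot H^D<1$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\neq0$.
Its norm $\nu$ is a non-zero integer with $|\nu|\leqslant H^D$, and $\nu/\gamma$ is an algebraic integer.
Hence $|\gamma|_p\geqslant|\nu|_p\geqslant H^{-D}$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.9.1]{BG2006}}]\label{lem:Siegel}
Consider $R$ homogeneous linear equations in $T>R$ unknowns, with integer coefficients of absolute value at most $B$, where $B\geqslant1$.
They have a non-zero integer solution whose entries have absolute value at most $(TB)^{R/(T-R)}$.
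\end{lemma}

A polynomial $Q\in\mathbb{Q}[t]$ is \emph{integer-valued} if $Q(\mathbb{Z})\subseteq\mathbb{Z}$.
We call it \emph{$\ell$-integer-valued} if $Q(\mathbb{Z})$ is contained in the localization $\mathbb{Z}_{(\ell)}$.
For any $z\in\mathbb{Z}$ and either choice of sign, the polynomials $\binom{\pm t+z}{m}$ with $0\leqslant m<R$ form a $\mathbb{Z}_{(\ell)}$-basis of the $\ell$-integer-valued polynomials of degree less than $R$.
We also recall that
\begin{equation}\label{eq:binomial}
q^{2m}\binom{y}{m}\in\mathbb{Z}\quad\text{for } y\in\tfrac1q\mathbb{Z}.
\end{equation}
Indeed, $\binom{y}{m}$ is $\ell$-integral for $\ell\nmid q$, and $v_\ell(m!)\leqslant m$ for $\ell\mid q$.

\subsection{$p$-adic Hurwitz and Lerch zeta functions}

With the coefficients $b_m$ of \eqref{eq:Lerch}, define the formal series
\[
f(z):=\sum_{m=0}^{\infty}\frac{b_m}{z^{m+1}},
\qquad
f(z)^i=:\sum_{m=0}^{\infty}\frac{f_{i,m}}{z^m}\quad(i\geqslant0).
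\]

\begin{lemma}\label{lem:f}
The series $f$ has the following properties.
\begin{enumerate}
\item[\textup{(1)}] We have $f(z)-\alpha f(z+1)=(k-1)!\,z^{-k}$.
\item[\textup{(2)}] For every prime $\ell$, we have $v_\ell(s^mf_{i,m})\geqslant-m/(\ell-1)$.
\item[\textup{(3)}] For every prime $p\nmid s$, we have $|f_{i,m}|_p\leqslant p^i$.
\item[\textup{(4)}] We have $|f_{i,m}|\leqslant K^ic_0^m\,m!$, where $c_0\geqslant1$, and $K\geqslant 1$ depends only on $\alpha$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(u)=u^{k-1}/(1-\alpha e^{-u})$.
The formal Laplace transform $u^m/m!\mapsto z^{-m-1}$ sends $\phi$ to $f$, and it turns multiplication by $e^{-u}$ into the shift $z\mapsto z+1$.
This gives (1).

The bounds (2) and (3) pass from $f$ to its powers, so we may take $i=1$.
If $\alpha=1$, then
\begin{equation}\label{eq:b_Bernoulli}
b_{m+k-2}=(-1)^m\frac{(m+k-2)!}{m!}B_m\quad(m\geqslant0),
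\end{equation}
and the earlier coefficients vanish.
By the von Staudt--Clausen theorem, $v_\ell(B_m)\geqslant-1$, and $v_\ell(B_m)\geqslant0$ for $m<\ell-1$.
Both bounds follow.
If $\alpha\neq1$, put $\beta=1/(1-\alpha)$.
Then
\begin{equation}\label{eq:beta}
\frac{1}{1-\alpha y}=\sum_{\nu=0}^{\infty}\beta(\beta-1)^{\nu}(y-1)^{\nu}.
\end{equation}
Taking $y=e^{-u}$, we see that $b_m$ is a polynomial in $\beta$ of degree at most $m+1$ with integer coefficients.
Thus $s^{m+1}b_m\in\mathbb{Z}$, and both bounds follow again.

Choose $c_0\geqslant1$ such that $1-\alpha e^{-u}$ has no zero with $0<|u|\leqslant1/c_0$.
Cauchy's inequality gives $|f_{1,m}|\leqslant K_0c_0^m\,m!$ for some $K_0\geqslant1$.
Since $\sum_{\nu=0}^m\nu!\,(m-\nu)!\leqslant3\,m!$, we obtain (4) with $K=3K_0$ by induction on $i$.
\end{proof}

A Laurent series in $1/z$ with $p$-adically bounded coefficients converges for $|z|_p>1$.
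Evaluation of such series is compatible with sums, products and the shift $z\mapsto z+1$.
Hence \eqref{eq:Lerch} is well defined by Lemma \ref{lem:f}\,(3), and it agrees with \eqref{eq:Hurwitz} for $\alpha=1$ by \eqref{eq:b_Bernoulli}.
Moreover, if $p\nmid s$ and $|x|_p>1$, then Lemma \ref{lem:f}\,(1) gives the following identity in $\mathbb{Q}_p$:
\begin{equation}\label{eq:shift}
f(x+l)=\alpha^{-l}\left(f(x)-(k-1)!\sum_{\nu=0}^{l-1}\frac{\alpha^{\nu}}{(x+\nu)^k}\right)\quad(l\geqslant0).
\end{equation}

\section{Polynomial parts}\label{sec:Polynomial}

For $F\in\mathbb{Q}(\!(1/z)\!)$, we denote by $[F]_+\in\mathbb{Q}[z]$ the polynomial part of $F$.
In this section, we fix an integer $M\geqslant2$ and study $[f^iQ]_+$ for $i<M$ and $\deg Q<R$.
It is essential that the logarithmic height of these polynomials is $O(R\log(kM))$, rather than $O(RkM)$.

\begin{definition}
For a positive integer $R$, we define
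\[
\Theta_R:=s^R\prod_{\ell\leqslant R}\ell^{e_\ell},
\quad\text{where}\quad
e_\ell:=
\begin{cases}
kM\cdot v_\ell(d_R),&\text{if }\ell\leqslant R/(kM)\text{ and }\ell\nmid s,\\
\lfloor 2R/(\ell-1)\rfloor,&\text{otherwise}.
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:Theta}
Let $Q$ be an integer-valued polynomial of degree less than $R$, and let $0\leqslant i<M$.
Then $\Theta_R\cdot[f^iQ]_+$ is integer-valued.
\end{lemma}

\begin{proof}
We have $R!\,Q\in\mathbb{Z}[z]$, and $[f^iQ]_+$ involves only the coefficients $f_{i,m}$ with $m<R$.
By Lemma \ref{lem:f}\,(2) and $v_\ell(R!)\leqslant R/(\ell-1)$, the coefficients of $s^R[f^iQ]_+$ have $\ell$-adic order at least $-2R/(\ell-1)$.
For $\ell>R$ they are $\ell$-integral, because then $\ell\nmid R!$ and $m/(\ell-1)<1$.

It remains to treat the primes $\ell\leqslant R/(kM)$ with $\ell\nmid s$.
Since $f$ has negative degree, we have $[f^iQ]_+=[f\cdot[f^{i-1}Q]_+]_+$.
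It therefore suffices to prove the following claim:
if $\ell\nmid s$ and $Q$ is $\ell$-integer-valued of degree less than $R$, then $d_R^{\,k}[fQ]_+$ is $\ell$-integer-valued.

Let $\mu\colon\mathbb{Q}[t]\to\mathbb{Q}$ be the linear map with $\mu(t^m)=b_m$.
By checking on monomials, we find
\begin{equation}\label{eq:polynomial_part}
[fQ]_+(z)=\mu\left(\frac{Q(t)-Q(z)}{t-z}\right).
\end{equation}
Fix $z\in\mathbb{Z}$ and write $Q(t)=\sum_{m<R}w_m\binom{t-z}{m}$ with $w_m\in\mathbb{Z}_{(\ell)}$.
Then
\[
d_R\cdot\frac{Q(t)-Q(z)}{t-z}=\sum_{m=1}^{R-1}w_m\frac{d_R}{m}\binom{t-z-1}{m-1}
\]
is $\ell$-integer-valued.
It is thus a $\mathbb{Z}_{(\ell)}$-linear combination of the polynomials $\binom{-t}{\nu}$ with $\nu<R$.

Now $\mu(P)=(P(\mathrm{d}/\mathrm{d}u)\phi)(0)$, where $\phi(u)=u^{k-1}/(1-\alpha e^{-u})$.
In the variable $y=e^{-u}$, the operator $\binom{-\mathrm{d}/\mathrm{d}u}{\nu}$ equals $\frac{y^\nu}{\nu!}(\mathrm{d}/\mathrm{d}y)^\nu$.
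Therefore,
\[
\sum_{\nu=0}^{\infty}\mu\left(\binom{-t}{\nu}\right)(y-1)^{\nu}=\frac{(-\log y)^{k-1}}{1-\alpha y}.
\]
The Taylor coefficients of $d_R^{\,k-1}(\log y)^{k-1}$ at $y=1$ are integers up to order $R$.
If $\alpha=1$, division by $1-y$ shifts these coefficients by one place.
If $\alpha\neq1$, the series \eqref{eq:beta} has $\ell$-integral coefficients.
In both cases, $d_R^{\,k-1}\mu\big(\binom{-t}{\nu}\big)\in\mathbb{Z}_{(\ell)}$ for $\nu<R$.
The claim follows from \eqref{eq:polynomial_part}.
\end{proof}

\begin{lemma}\label{lem:size}
There is a constant $c_1>0$ such that the following holds for all $R$ which are large in terms of $\alpha,k,M$.
If $i,l,m,N$ are non-negative integers with $i<M$, $l<R$ and $m+N<R$, and if $Q(z)=\binom{z}{m}\binom{z}{N}$, then
\[
\Theta_R\cdot\big|[f^iQ]_+(l)\big|\leqslant(kM)^{c_1R}.
\]
\end{lemma}

\begin{proof}
By Chebyshev's bound for the number of primes, we have for large $R$
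\[
\sum_{\ell\leqslant R/(kM)}kM\cdot v_\ell(d_R)\log\ell\leqslant kM\cdot\pi\left(\frac{R}{kM}\right)\log R=O(R).
\]
By Mertens' theorem,
\[
\sum_{R/(kM)<\ell\leqslant R}\frac{2R\log\ell}{\ell-1}=2R\log(kM)+O(R).
\]
The factor $s^R$ and the primes dividing $s$ contribute $O(R)$ to $\log\Theta_R$.
Hence $\log\Theta_R=O(R\log(kM))$.

Next, write $Q(z)=\sum_{\nu<R}Q_\nu z^\nu$.
On the circle $|z|=R$ we have $\big|\binom{z}{m}\big|\leqslant\binom{R+m-1}{m}\leqslant4^R$, and likewise for $\binom{z}{N}$.
Thus $|Q_\nu|\leqslant16^RR^{-\nu}$ by Cauchy's inequality.
Using Lemma \ref{lem:f}\,(4) and $j!\leqslant R^j$ for $j<R$, we obtain
\[
\big|[f^iQ]_+(l)\big|\leqslant\sum_{0\leqslant j\leqslant\nu<R}|Q_\nu|\,|f_{i,j}|\,R^{\nu-j}\leqslant K^MR^2(16c_0)^R.
\]
This is at most $(17c_0)^R$ for large $R$, which finishes the proof.
\end{proof}

\section{Auxiliary functions}\label{sec:Auxiliary}

We now fix $D$ and $\theta$ as in Theorem \ref{main_thm}.
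Put $g:=\lceil20D/\theta\rceil$.
Let $\lambda$ be the least positive integer such that
\begin{equation}\label{eq:lambda}
\lambda\geqslant4(c_1+1)D\log\big(k(\lambda+1)g\big),
\end{equation}
and put $M:=(\lambda+1)g$.
Then $\lambda=O(D\log(kD/\theta))$, so that
\begin{equation}\label{eq:M}
D\leqslant M=O\left(\frac{D^2}{\theta}\log\frac{kD}{\theta}\right).
\end{equation}
Write $\alpha=\alpha_1/\alpha_2$ in lowest terms, and let $h:=|\alpha_1\alpha_2|$ and $c_2:=4+2\log_2h$.
The only parameter that tends to infinity is an integer $n$.
We set
\begin{equation}\label{eq:parameters}
R:=gn,\qquad N:=(g-1)n,\qquad L:=\left\lfloor\frac{n}{c_2kM}\right\rfloor.
\end{equation}

\begin{lemma}\label{lem:A}
For every sufficiently large $n$, there is a non-zero polynomial
\[
A(z,X)=\sum_{i=0}^{M-1}\sum_{m=0}^{n-1}u_{i,m}\binom{z}{m}X^i,
\qquad u_{i,m}\in\mathbb{Z},\quad|u_{i,m}|\leqslant e^{gn/(4D)},
\]
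such that $A(z,f(z))\in z^{-N-1}\mathbb{Q}[\![1/z]\!]$.
\end{lemma}

\begin{proof}
The last condition means that $\big[A(z,f(z))\binom{z}{N}\big]_+=0$.
This polynomial has degree less than $n+N=R$, so it suffices to make it vanish at $z=0,1,\ldots,R-1$.
We obtain $R$ linear equations in $Mn=(\lambda+1)R$ unknowns.
After multiplication by $\Theta_R$, their coefficients are integers of absolute value at most $(kM)^{c_1R}$, by Lemmas \ref{lem:Theta} and \ref{lem:size}.
For large $n$, Lemma \ref{lem:Siegel} and \eqref{eq:lambda} give a non-zero solution with
\[
\log\max_{i,m}|u_{i,m}|\leqslant\frac{(c_1+1)R\log(kM)}{\lambda}\leqslant\frac{R}{4D}.\qedhere
\]
\end{proof}

For each large $n$ we fix one such polynomial $A$.
It does not depend on any prime $p$ or point $x$.

\begin{definition}\label{def:S}
A pair $(p,x)$ is called \emph{exceptional} if $x=a/q\in(0,1)$ is a reduced fraction, $p\nmid s$, $|x|_p\geqslant q^\theta$, and $f(x)\in\mathbb{Q}_p$ is algebraic of degree at most $D$.
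For such a pair and an integer $l\geqslant0$, we define the elements
\[
\xi_l:=f(x+l)\qquad\text{and}\qquad S_l:=A(x+l,\xi_l)
\]
of $\mathbb{Q}_p$.
\end{definition}

By \eqref{eq:shift}, all the $\xi_l$ generate the same number field, and this field contains every $S_l$.
In the next three sections, we fix an exceptional pair $(p,x)$ and assume that $n$ is large in terms of this pair and of $\alpha,k,D,\theta$.
Note that $q\geqslant2$ and $|x|_p\geqslant p$.

\section{Arithmetic properties}\label{sec:Arithmetic}

The denominators in \eqref{eq:shift} are governed by
\[
\mathfrak{m}:=\operatorname{lcm}\{a+q\nu\mid0\leqslant\nu<L\}.
\]

\begin{lemma}\label{lem:lcm}
We have $\mathfrak{m}\leqslant q^{4L}$.
\end{lemma}

\begin{proof}
Put $\Pi=\prod_{\nu=0}^{L-1}(a+q\nu)$ and let $\ell\nmid q$.
For every $e\geqslant1$, at least $\lfloor L/\ell^e\rfloor$ factors of $\Pi$ are divisible by $\ell^e$.
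If $v_\ell(d_L)<e\leqslant v_\ell(\mathfrak{m})$, then $\lfloor L/\ell^e\rfloor=0$, while at least one factor is divisible by $\ell^e$.
Hence
\[
v_\ell(\Pi)\geqslant v_\ell(L!)+v_\ell(\mathfrak{m})-v_\ell(d_L).
\]
If $\ell\mid q$, then $\ell\nmid\mathfrak{m}$ and $v_\ell(q^L)\geqslant v_\ell(L!)$.
Thus $d_Lq^L\Pi/L!$ is a positive integer multiple of $\mathfrak{m}$.
Since $\Pi\leqslant q^LL!$ and $d_L\leqslant4^L\leqslant q^{2L}$, the lemma follows.
\end{proof}

Choose a positive integer $e_0$, independent of $n$, such that $e_0\xi_0$ is an algebraic integer.
We define
\[
\Delta:=e_0h^L\mathfrak{m}^k\qquad\text{and}\qquad\widehat{S}_l:=q^{2n}\Delta^M\cdot S_l.
\]

\begin{lemma}\label{lem:integrality}
For $0\leqslant l<L$, the number $\widehat{S}_l$ is an algebraic integer of degree at most $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $\Delta\xi_l$ is an algebraic integer.
We have
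\[
\widehat{S}_l=\sum_{i=0}^{M-1}\sum_{m=0}^{n-1}u_{i,m}\cdot q^{2n}\binom{x+l}{m}\cdot\Delta^{M-i}(\Delta\xi_l)^i,
\]
and each summand is an algebraic integer of $\mathbb{Q}(\xi_0)$ by \eqref{eq:binomial}.
\end{proof}

\section{$p$-adic norm}\label{sec:p-adic}

The vanishing of $A(z,f(z))$ at infinity makes the numbers $\widehat{S}_l$ small in $\mathbb{Q}_p$.

\begin{lemma}\label{lem:p-adic}
For $0\leqslant l<L$, we have
\[
|\widehat{S}_l|_p\leqslant|x|_p^{-(g-3)n}.
\]
\end{lemma}

\begin{proof}
We have $n!\,A\in\mathbb{Z}[z,X]$ and $|n!|_p^{-1}\leqslant p^{n/(p-1)}\leqslant2^n$.
By Lemma \ref{lem:f}\,(3), all coefficients of the series $A(z,f(z))$ have $p$-adic norm at most $2^np^M$.
This series lies in $z^{-N-1}\mathbb{Q}[\![1/z]\!]$, and its value at $z=x+l$ is $S_l$.
As $|x+l|_p=|x|_p\geqslant p$, we obtain for $n\geqslant M$
\[
|\widehat{S}_l|_p\leqslant|S_l|_p\leqslant2^np^M|x|_p^{-N}\leqslant|x|_p^{2n-N}=|x|_p^{-(g-3)n}.\qedhere
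\]
\end{proof}

\section{Archimedean properties}\label{sec:Archimedean}

We next bound the complex conjugates of $\widehat{S}_l$, and deduce that these numbers vanish.

\begin{lemma}\label{lem:Archimedean}
For $0\leqslant l<L$ and every embedding $\tau\colon\mathbb{Q}(\xi_0)\to\mathbb{C}$, we have
\[
|\tau(\widehat{S}_l)|\leqslant e^{gn/(4D)}q^{6n}.
\]
\end{lemma}

\begin{proof}
Since $|\alpha^{-1}|\leqslant h$ and $x\geqslant1/q$, Eq.~\eqref{eq:shift} gives
\[
\max\{1,|\tau(\xi_l)|\}\leqslant h^L\left(1+|\tau(\xi_0)|+(k-1)!\,Lq^k\right)=h^Le^{o(n)}
\]
as $n\to\infty$.
For $m<n$, we have $\big|\binom{x+l}{m}\big|\leqslant\binom{L+m-1}{m}\leqslant2^{L+n}\leqslant q^{2n}$.
Together with Lemmas \ref{lem:A} and \ref{lem:lcm}, this shows that
\[
|\tau(\widehat{S}_l)|\leqslant e^{gn/(4D)}\cdot q^{4n}\cdot\left(h^2q^{4k}\right)^{LM}\cdot e^{o(n)}.
\]
By the definition of $c_2$, we have $h^2q^{4k}\leqslant q^{c_2k}$.
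So the third factor is at most $q^n$ by \eqref{eq:parameters}.
The last factor is at most $q^n$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
We have $S_l=0$ for all $0\leqslant l<L$.
\end{lemma}

\begin{proof}
Put $H=e^{gn/(4D)}q^{6n}$.
Since $\log|x|_p>1/2$ and $\theta\log q\leqslant\log|x|_p$, we have
\[
D\log H\leqslant\left(\frac g2+\frac{6D}{\theta}\right)n\log|x|_p.
\]
Now $g/2\geqslant10D/\theta>3+6D/\theta$.
Hence Lemma \ref{lem:p-adic} gives $|\widehat{S}_l|_p\cdot H^D<1$.
In view of Lemmas \ref{lem:integrality} and \ref{lem:Archimedean}, we conclude by Lemma \ref{lem:Liouville}.
\end{proof}

\section{Non-vanishing}\label{sec:Nonvanishing}

Let $\sigma$ be the automorphism of the ring $\mathbb{Q}(z)[X]$ given by
\[
(\sigma G)(z,X):=G\left(z+1,\frac{X-(k-1)!\,z^{-k}}{\alpha}\right).
\]
It preserves the degree in $X$.
By induction on $j$, we have
\begin{equation}\label{eq:sigma_j}
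(\sigma^jG)(z,X)=G\left(z+j,\ \alpha^{-j}\Big(X-(k-1)!\sum_{\nu=0}^{j-1}\frac{\alpha^\nu}{(z+\nu)^k}\Big)\right).
\end{equation}

\begin{lemma}\label{lem:no_rational_solution}
For $c\in\mathbb{Q}^{\times}$, the equation $\alpha\,w(z+1)-w(z)=cz^{-k}$ has no solution $w\in\mathbb{Q}(z)$.
\end{lemma}

\begin{proof}
A solution $w$ must have a pole at some integer.
Let $z_1\leqslant z_2$ be its smallest and largest integer poles.
Then the left-hand side has poles at both $z_1-1$ and $z_2$, whereas the right-hand side has only one pole.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $G\in\mathbb{Q}(z)[X]$ be non-zero, of degree $\rho-1$ in $X$.
Then $G,\sigma G,\ldots,\sigma^{\rho-1}G$ are linearly independent over $\mathbb{Q}(z)$.
\end{lemma}

\begin{proof}
Let $r$ be the least integer such that $\sigma^rG$ lies in the $\mathbb{Q}(z)$-span $V$ of $G,\ldots,\sigma^{r-1}G$.
Then $\dim V=r$ and $\sigma V\subseteq V$.
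We show by induction on $e=0,1,\ldots,\rho$ that $V$ contains every polynomial of degree less than $e$ in $X$.
The case $e=\rho$ gives $r\geqslant\rho$, as required.

The case $e=0$ is trivial.
Suppose that the assertion holds for some $e<\rho$.
The space $V$ has elements of degree at least $e$, for example $G$.
Among these, choose a monic one $P$ of least degree $d$.
The element $\alpha^d\sigma P-P$ of $V$ has degree less than $d$, hence less than $e$.
If $d>e$, its coefficient of $X^{d-1}$ must vanish.
Denoting by $w(z)$ the coefficient of $X^{d-1}$ in $P$, we get
\[
\alpha\,w(z+1)-w(z)=d\cdot(k-1)!\,z^{-k},
\]
which contradicts Lemma \ref{lem:no_rational_solution}.
Therefore $d=e$, and the assertion holds for $e+1$.
\end{proof}

\begin{definition}
Let $\rho:=1+\deg_XA$, so that $\rho\leqslant M$.
Let $\mathcal{C}(z)$ be the $\rho\times\rho$ matrix whose $j$-th row, for $0\leqslant j<\rho$, consists of the coefficients of $1,X,\ldots,X^{\rho-1}$ in
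\[
\big(z(z+1)\cdots(z+M-1)\big)^{kM}\cdot(\sigma^jA)(z,X).
\]
We define $W(z):=\det\mathcal{C}(z)$.
\end{definition}

\begin{lemma}\label{lem:W}
The entries of $\mathcal{C}(z)$ lie in $\mathbb{Q}[z]$.
Moreover, $W\neq0$ and
\[
\deg W\leqslant\rho\,(n+kM^2).
\]
\end{lemma}

\begin{proof}
For $j<M$, the sum in \eqref{eq:sigma_j} vanishes at infinity, and its denominator divides $(z(z+1)\cdots(z+M-1))^k$.
Since $\deg_XA<M$ and $\deg_zA<n$, the entries of $\mathcal{C}(z)$ are polynomials of degree at most $n+kM^2$.
Finally, $W\neq0$ by Lemma \ref{lem:basis}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $\mathcal{E}$ be a finite set of exceptional pairs $(p,x)$ in which the points $x$ are distinct.
For each pair, let $d(p,x)\leqslant D$ be the degree of $\zeta_p(k,x;\alpha)$.
Take $n$ so large that $L\geqslant M$ and that Lemma \ref{lem:vanishing} applies to every pair in $\mathcal{E}$.

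Fix $(p,x)\in\mathcal{E}$ and an integer $l$ with $0\leqslant l\leqslant L-M$.
By \eqref{eq:sigma_j}, \eqref{eq:shift} and Lemma \ref{lem:vanishing}, we have
\[
(\sigma^jA)(x+l,\xi_l)=A(x+l+j,\xi_{l+j})=S_{l+j}=0\qquad(0\leqslant j<\rho).
\]
Thus each row of $\mathcal{C}(x+l)$, viewed as an element of $\mathbb{Q}[X]$ of degree less than $\rho$, is divisible by the minimal polynomial of $\xi_l$.
This minimal polynomial has degree $d(p,x)$.
So the corank of $\mathcal{C}(x+l)$ is at least
\[
\min\{d(p,x),\rho\}\geqslant\frac{\rho\cdot d(p,x)}{M},
\]
where we used that $\rho$ and $d(p,x)$ are both at most $M$.
The determinant of a polynomial matrix vanishes at a point to order at least the corank at that point.
The points $x+l$ are pairwise distinct, because the $x$ are distinct and lie in $(0,1)$.
Counting the zeros of $W$ and using Lemma \ref{lem:W}, we obtain
\[
(L-M+1)\cdot\frac{\rho}{M}\sum_{(p,x)\in\mathcal{E}}d(p,x)\leqslant\rho\,(n+kM^2).
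\]
We cancel $\rho$ and let $n\to\infty$.
By \eqref{eq:parameters} and \eqref{eq:M}, this gives
\[
\sum_{(p,x)\in\mathcal{E}}d(p,x)\leqslant c_2kM^2=O\left(\frac{kD^4}{\theta^2}\Big(\log\frac{kD}{\theta}\Big)^2\right).
\]

Since $\mathcal{E}$ was arbitrary, the number of $x$ which belong to an exceptional pair with $D/2<d(p,x)\leqslant D$ is
\[
O\left(\frac{kD^3}{\theta^2}\Big(\log\frac{kD}{\theta}\Big)^2\right).
\]
We apply this bound with $D$ replaced by $1,2,4,\ldots,2^t$, where $2^{t-1}<D\leqslant2^t$, and add the results.
This proves Theorem \ref{main_thm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
Put $Z=Y/(\log Y)^5$.
For large $Y$, we have $p/(\log p)^5\leqslant Z$ for all primes $p\leqslant Y$.
For $2\leqslant k\leqslant\sqrt{Z}$, let $D_k$ be the largest integer with $k^2D_k^3\leqslant Z$.

Suppose that a prime $p\leqslant Y$ with $p\nmid s$ does not have the stated property.
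By \eqref{eq:shift}, there are then a weight $k\leqslant\sqrt{Z}$ and a fraction $x\in(0,1)$, with denominator a power of $p$, such that $\zeta_p(k,x;\alpha)$ is algebraic of degree at most $D_k$.
Different primes give different fractions.
By Theorem \ref{main_thm} with $\theta=1$, the number of such primes is at most
\[
\sum_{2\leqslant k\leqslant\sqrt{Z}}CkD_k^3(\log Y)^2\leqslant CZ(\log Y)^2\sum_{2\leqslant k\leqslant\sqrt{Z}}\frac1k=O\left(\frac{Y}{(\log Y)^2}\right).
\]
The finitely many primes dividing $s$ do not affect this bound.
\end{proof}

\end{document}
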